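# A short proof of the instability of the peaked periodic wave in a local model for shallow water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natali, Pelinovsky and Wang proved that the peaked periodic wave of the equation $2c\eta_{tx}=(c^2-2\eta)\eta_{xx}-\eta_x^2+\eta$ is unstable. The $L^2$ spectrum of the linearization is a closed vertical strip, and arbitrarily small perturbations reach size one in $W^{1,\infty}$. We give short, self-contained proofs of both statements. The eigenfunctions are elementary, and the resolvent is given by a Neumann series. The nonlinear instability follows from convexity and the Cauchy–Schwarz inequality, and it occurs for every nonconstant perturbation that is $C^2$ and convex between the crests.

## 1. Introduction

### Setting

Locke and Pelinovsky [2] proposed the equation

$$
2c\,\eta_{tx}=(c^2-2\eta)\eta_{xx}-\eta_x^2+\eta,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z, \tag{1}
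$$

as a model for shallow water waves in a frame moving with speed $c$. It is a form of the dispersive Hunter–Saxton equation. For $c=c_*=\pi/(2\sqrt2)$ it has the steady solution

$$
\eta_*(x)=\frac{(x-\pi)^2}{8}-\frac{\pi^2}{16},\qquad 0\le x\le2\pi,
$$

whose periodic extension has a peak at $x=0$.

We identify functions on $\mathbb T$ with functions on $[0,2\pi]$ and write $\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f$. Put

$$
p(x)=c_*^2-2\eta_*(x)=\frac{x(2\pi-x)}4,\qquad z(x)=\frac2\pi\log\frac{x}{2\pi-x}.
$$

Then

$$
p(0)=p(2\pi)=0,\qquad |p'|\le\frac\pi2,\qquad p''=-\frac12,\qquad z'=\frac1p .
$$

Let $Jf$ be the primitive of $f-\langle f\rangle$ with mean zero, denoted $\Pi_0\partial_x^{-1}\Pi_0f$ in [1]. The operator $J$ annihilates constants and divides the $j$-th Fourier coefficient by $ij$ for $j\ne0$, so it is bounded and skew-adjoint on $L^2(\mathbb T)$. Let $Rf$ be the constant function

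$$
Rf=\langle p'f\rangle=-\frac1\pi\int_0^{2\pi}\eta_*'f\,dx .
$$

The linearized operator of [1] is

$$
Af=pf'+\tfrac12Jf+Rf,\qquad \mathcal D=\{f\in L^2(\mathbb T):pf'\in L^2(\mathbb T)\}, \tag{2}
$$

where $f'$ is the distributional derivative on $(0,2\pi)$.

In the frame of the moving peak, a perturbation $\zeta$ of $\eta_*$ obeys

$$
2c_*\zeta_t=A\zeta-2(\zeta-\zeta|_{x=0})\zeta_x+J(\zeta_x^2).
$$

This is equation (7.1) of [1]. From now on we rescale time so that $2c_*\partial_t$ becomes $\partial_t$. The equation then reads

$$
\zeta_t+b\,\zeta_x=n,\qquad b=2(\zeta-\zeta|_{x=0})-p,\qquad n=J\big(\tfrac12\zeta+\zeta_x^2\big)+R\zeta . \tag{3}
$$

The phase space $H^1_{\rm per}\cap W^{1,\infty}$ of [1] is the space $W^{1,\infty}(\mathbb T)$ of periodic Lipschitz functions.

### The theorem

The main result of [1] consists of its Theorems 3 and 4. Numbering and descriptions of [1] refer to the arXiv version.

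**Theorem (Natali–Pelinovsky–Wang).**

**(a)** *The spectrum of $A:\mathcal D\subset L^2(\mathbb T)\to L^2(\mathbb T)$ is the strip $\{|\operatorname{Re}\lambda|\le\pi/4\}$. The point spectrum is the interior of this strip.*

**(b)** *For every $\delta>0$ there is $\zeta_0\in W^{1,\infty}(\mathbb T)$ with*

$$
\|\zeta_0\|_{H^1}\le\delta^2,\qquad\|\zeta_0\|_{W^{1,\infty}}\le\delta,
$$

*and there are times $0<t_0<\tau_0$, such that (3) has a unique solution $\zeta\in C((-\tau_0,\tau_0);W^{1,\infty}(\mathbb T))$ with $\zeta(0)=\zeta_0$, and $\|\zeta(t_0)\|_{W^{1,\infty}}=1$.*

### The previous proof

The only earlier proof we know is the one in [1]. It builds on work of Geyer and Pelinovsky on the reduced Ostrovsky equation [3], and of Natali, Madiyeva and Pelinovsky on the Camassa–Holm equation [4, 5].

For (a), it differentiates the eigenvalue problem to obtain a singular second-order equation. One solution is explicit, and the other is studied through its Wronskian and endpoint asymptotics, with several exceptional values of $\lambda$. The exterior of the strip is treated by a priori energy estimates.

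For (b), it combines a conservation law with the integral constraint implied by (1) to derive a differential inequality for the slope at the peak. The initial slope is then chosen to dominate the conserved quantity. Existence, uniqueness and continuation come from a separate well-posedness theorem, whose proof is outlined.

### What is new

For (a), the operator $A$ is an exact derivative, so the eigenvalue problem is of first order. Its solutions are $(\lambda+p')e^{\lambda z}$. Outside the strip, $A-\lambda$ is a product of two invertible operators. This gives surjectivity and boundedness of the inverse at once.

For (b), we prove the following statement, which assumes neither smallness nor a constraint.

**Proposition.** *Let $\zeta_0\in C^2[0,2\pi]$ be convex and nonconstant, with $\zeta_0(0)=\zeta_0(2\pi)$. There are $-\infty\le T_-<0<T_+\le\infty$ and a solution $\zeta\in C((T_-,T_+);W^{1,\infty}(\mathbb T))$ of (3) with $\zeta(0)=\zeta_0$, unique on every subinterval containing $0$, such that $\|\zeta_x(t)\|_\infty$ is unbounded on $[0,T_+)$. Moreover, for some $C>0$ depending on $\zeta_0$,*

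$$
\|\zeta_x(t)\|_\infty\ge Ce^{\pi t/2},\qquad 0\le t<T_+ . \tag{4}
$$

The mechanism is as follows. A convex perturbation stays convex, so it lies below its value at the peak and only speeds up the flow of characteristics toward $x=0$. Between two characteristics, the integral of $\sqrt{\zeta_{xx}}$ is constant in time. As they approach each other, the Cauchy–Schwarz inequality forces the integral of $\zeta_{xx}$, which is a difference of slopes, to grow.

Three ingredients are borrowed.

- The coordinate $z$ is used in [1, 3] to study a truncated operator.
- The law (9) for $\zeta_{xx}$ is the momentum transport law of Camassa–Holm type equations [8]. For smooth solutions of (1) it is used in [6, 7], with the opposite sign of the momentum, to prove global existence.
- Solving the equation as an ODE for the flow map goes back to Ebin and Marsden [10]. See [9] for Lipschitz solutions of the Camassa–Holm equation.

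We prove everything we need and use no result from these papers.

## 2. The spectrum: proof of (a)

**Inside the strip.** For $f\in\mathcal D$ let $F(x)=\int_0^x(f-\langle f\rangle)$, so that $F(0)=F(2\pi)=0$ and $Jf=F-\langle F\rangle$. Since $\langle p'\rangle=0$, integration by parts gives $Rf=\langle p'F'\rangle=\frac12\langle F\rangle$. Hence

$$
Af=pf'+\tfrac12F=(pF'-p'F)'. \tag{5}
$$

Define

$$
f_\lambda=(pe^{\lambda z})'=(\lambda+p')e^{\lambda z},\qquad\text{where}\quad e^{\lambda z}=\Big(\frac{x}{2\pi-x}\Big)^{2\lambda/\pi}.
$$

Let $|\operatorname{Re}\lambda|<\pi/4$. Then $e^{\lambda z}\in L^2$, and $pe^{\lambda z}$ vanishes at both endpoints. So $f_\lambda$ is a nonzero $L^2$ function of mean zero, with $F=pe^{\lambda z}$. Differentiation gives $pf_\lambda'=\lambda f_\lambda-\frac12F$. Thus $f_\lambda\in\mathcal D$, and $Af_\lambda=\lambda f_\lambda$ by (5).

**Outside the strip.** The substitution $h(z(x))=\sqrt{p(x)}\,f(x)$ is a unitary map from $L^2(0,2\pi)$ onto $L^2(\mathbb R)$. It turns $S=p\partial_x+\frac12p'$ into $d/dz$, and therefore maps $\mathcal D$ onto $H^1(\mathbb R)$. So $S$ is skew-adjoint on $\mathcal D$, and so is $S+\frac12J$. In particular,

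$$
\|(S+\tfrac12J-\lambda)^{-1}\|\le|\operatorname{Re}\lambda|^{-1}\qquad(\operatorname{Re}\lambda\ne0).
$$

Let $|\operatorname{Re}\lambda|>\pi/4$ and put $B=A-R=(S+\frac12J)-\frac12p'$. Since $|\frac12p'|\le\pi/4$, a Neumann series shows that $B-\lambda:\mathcal D\to L^2$ is bijective with bounded inverse.

Both $B$ and $R$ annihilate constants, so $BR=R^2=0$. Therefore

$$
A-\lambda=(B-\lambda)(I-\lambda^{-1}R).
$$

The second factor maps $\mathcal D$ onto itself and has the bounded inverse $I+\lambda^{-1}R$. Hence $\lambda$ is in the resolvent set of $A$. Since the spectrum is closed, it equals the closed strip.

**No eigenvalues on the boundary.** Let $Af=\lambda f$ with $f\in\mathcal D$ and $|\operatorname{Re}\lambda|=\pi/4$. Integrating (5) gives

$$
pF'-(p'+\lambda)F=\lambda\langle f\rangle x+\text{const}.
$$

The right side vanishes at both endpoints, since otherwise $|F'|$ would be comparable to $1/p$ near one of them, contradicting $F'\in L^2$. Being affine, it vanishes identically. So $\langle f\rangle=0$, $F$ is a multiple of $pe^{\lambda z}$, and $f$ is a multiple of $f_\lambda$.

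Now $\lambda+p'$ has the nonzero endpoint values $\lambda\pm\pi/2$, while $|e^{\lambda z}|^2=(x/(2\pi-x))^{\pm1}$ is not integrable. Thus $f_\lambda\notin L^2$, and $f=0$. ∎

## 3. Nonlinear instability

We first prove the Proposition. The instability argument is Steps 2 and 3. The other steps supply existence, continuation and uniqueness.

### Step 1. Existence

Let $\Omega$ be the set of pairs $(X,Z)$ of real Lipschitz functions of $s\in[0,2\pi]$ with

$$
X(0)=0,\qquad X(2\pi)=2\pi,\qquad Z(0)=Z(2\pi),\qquad\operatorname{ess\,inf}X_s>0 .
$$

Such a pair defines $\zeta=Z\circ X^{-1}\in W^{1,\infty}(\mathbb T)$, and hence $b$ and $n$ by (3). Put $V=Z_s/X_s=\zeta_x\circ X$. The characteristic system of (3) is

$$
(X,Z)_t=\Phi(X,Z):=(b\circ X,\;n\circ X),\qquad(X,Z)|_{t=0}=(\mathrm{id},\zeta_0). \tag{6}
$$

Changing variables in the integrals, we find

$$
\begin{aligned}
b\circ X&=2(Z-Z(0))-p(X), & n\circ X&=G-\langle GX_s\rangle+\langle p'(X)ZX_s\rangle,\\
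G(s)&=\int_0^s\big(\tfrac12Z+V^2-k\big)X_s, & k&=\big\langle(\tfrac12Z+V^2)X_s\big\rangle .
\end{aligned}\tag{7}
$$

The spaces $C^1$ and $L^\infty$ are Banach algebras, and the integral in $G$ regains the derivative lost in $V$. So (7) has the following consequence, both for $E=C^2[0,2\pi]$ and for $E=W^{1,\infty}(0,2\pi)$.

> **(L)** The map $\Phi$ is bounded and Lipschitz, in the norm of $E\times E$, on every subset of $\Omega$ on which $\|X\|_E$, $\|Z\|_E$ and $\|1/X_s\|_\infty$ are bounded.

The first component of $\Phi$ vanishes at both endpoints. The second has equal endpoint values, because $G(2\pi)=0$. Thus $\Phi$ is tangent to the affine boundary conditions defining $\Omega$.

Picard's theorem with $E=C^2[0,2\pi]$ gives a maximal solution $(X,Z)\in C^1((T_-,T_+);E\times E)$ of (6) with values in $\Omega$. The function $\zeta=Z\circ X^{-1}$ is $C^1$ on $(T_-,T_+)\times[0,2\pi]$ and solves (3) by the chain rule. In particular, it is continuous in time with values in $W^{1,\infty}(\mathbb T)$.

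### Step 2. Transport of curvature

Put $\theta=2V-p'(X)$. Differentiating (6) in $s$ and using (7) gives

$$
X_{st}=\theta X_s,\qquad V_t=\frac{Z_{st}}{X_s}-\theta V=\tfrac12Z-V^2+p'(X)V-k(t). \tag{8}
$$

Differentiate the second equation in $s$. The terms $\frac12Z_s$ and $p''X_sV=-\frac12Z_s$ cancel, leaving $V_{st}=-\theta V_s$. Therefore $(X_sV_s)_t=0$, that is,

$$
X_sV_s=\zeta_0''(s). \tag{9}
$$

### Step 3. Growth

By (9), $V_s\ge0$, so $\zeta(t,\cdot)$ is convex on $[0,2\pi]$. Its endpoint values are equal, so $\zeta\le\zeta|_{x=0}$. Hence $X_t\le-p(X)$, which for $0<s<2\pi$ means $\partial_t\,z(X)\le-1$.

Since $\zeta_0$ is nonconstant with equal endpoint values, we can fix $a\in(0,2\pi)$ with $\int_0^a\sqrt{\zeta_0''}>0$. For $t\ge0$, the inequality $z(X(t,a))\le z(a)-t$ gives

$$
X(t,a)\le\frac{2\pi a}{2\pi-a}\,e^{-\pi t/2}.
$$

By (9) and the Cauchy–Schwarz inequality,

$$
\Big(\int_0^a\sqrt{\zeta_0''}\,ds\Big)^2\le\int_0^aX_s\,ds\int_0^aV_s\,ds\le 2\,X(t,a)\,\|\zeta_x(t)\|_\infty .
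$$

The last two displays prove (4).

### Step 4. The slope is unbounded

Suppose that $V$ is bounded on $[0,T_+)\times[0,2\pi]$. Then $T_+<\infty$ by (4). By (8) and (9), the following functions are bounded in turn:

$$
\theta,\qquad X_s^{\pm1}=e^{\pm\int_0^t\theta},\qquad V_s=\frac{\zeta_0''}{X_s},\qquad\theta_s=2V_s+\tfrac12X_s,\qquad X_{ss}=X_s\int_0^t\theta_s .
$$

So are $Z_s=VX_s$ and $Z_{ss}$. The function $n$ does not change when a constant is added to $\zeta$, so it is bounded in terms of $\|\zeta_x\|_\infty$. Hence $Z_t$ and $Z$ are bounded too.

By (L), $\Phi(X,Z)$ stays bounded in $C^2\times C^2$. Thus $(X,Z)$ converges in that space as $t\uparrow T_+$. The limit lies in $\Omega$ because $1/X_s$ is bounded. The solution therefore extends past $T_+$, a contradiction.

### Step 5. Uniqueness

Let $\tilde\zeta\in C(K;W^{1,\infty}(\mathbb T))$ solve (3) with the same datum, where $K\subset(T_-,T_+)$ is a compact interval containing $0$. Let $\tilde b$ and $\tilde n$ be its coefficients in (3). The equation shows that $\tilde\zeta$ is Lipschitz in $(t,x)$.

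The velocity $\tilde b$ is Lipschitz and vanishes at $x=0$ and $x=2\pi$. So it has a flow $\tilde X$ on $[0,2\pi]$, and $(t,s)\mapsto(t,\tilde X(t,s))$ is bi-Lipschitz. Bi-Lipschitz maps preserve null sets, so the chain rule applies almost everywhere to $\tilde Z=\tilde\zeta\circ\tilde X$ and gives $\tilde Z_t=\tilde n\circ\tilde X$. Therefore

$$
(\tilde X,\tilde Z)(t)=(\mathrm{id},\zeta_0)+\int_0^t\Phi(\tilde X,\tilde Z)\,dt'
$$

for almost every $s$, and then for every $s$ by continuity.

Subtract the same identity for $(X,Z)$, and let $d(t)$ be the distance between the two pairs in $W^{1,\infty}\times W^{1,\infty}$. Estimating values and difference quotients in $s$ by (L), we get $d(t)\le L\,|\int_0^td|$ for some constant $L$. Since $d$ is bounded, Gronwall's inequality gives $d=0$. This proves the Proposition. ∎

### Proof of (b)

For $\varepsilon>0$, the Proposition applies to

$$
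\zeta_0=\varepsilon\eta_*-\frac{\pi^2}{48}\,\varepsilon(1+\varepsilon), \tag{10}
$$

since $\zeta_0''=\varepsilon/4$ on $[0,2\pi]$. The additive constant matters only in Remark 1 below.

Choose $\varepsilon$ so small that $\|\zeta_0\|_{H^1}\le\delta^2$ and $\|\zeta_0\|_{W^{1,\infty}}\le\min(\delta,\frac12)$. The function $t\mapsto\|\zeta(t)\|_{W^{1,\infty}}$ is continuous and unbounded on $[0,T_+)$. So it equals $1$ at some $t_0\in(0,T_+)$.

Finally, $\zeta_0(2\pi-x)=\zeta_0(x)$, so problem (6) is invariant under the reflection

$$
(X,Z)(t,s)\longmapsto(2\pi-X,\,Z)(-t,\,2\pi-s).
$$

Hence $T_-=-T_+$, and any $\tau_0\in(t_0,T_+]$ will do. ∎

## 4. Two remarks

Neither remark is used in the proof of the Theorem.

**Remark 1 (the original equation).** Periodic solutions of (1) satisfy the constraint $\langle\eta+\eta_x^2\rangle=0$. We check that the data (10) respect it and yield solutions of (1) itself.

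Put $u=\eta_*+\zeta$, so that $b=2(u-u|_{x=0})$. By (3), $u_t+bu_x=n+b\eta_*'$, which is Lipschitz on $\mathbb T$. Differentiating, and using that $(\eta_*')^2-\frac12\eta_*$ is constant, we obtain

$$
(u_t+bu_x)_x=u+u_x^2-\kappa(t). \tag{11}
$$

Periodicity forces $\kappa=\langle u+u_x^2\rangle$.

The mean of (3) is $\langle\zeta\rangle_t=\langle(p\zeta)_x\rangle=0$. Also, $u_x=\eta_*'+V\circ X^{-1}$ is $C^1$ on $(T_-,T_+)\times[0,2\pi]$, and (11) gives

$$
(u_x^2)_t+(bu_x^2)_x=\big((u-\kappa)^2\big)_x .
$$

So $\langle u\rangle$ and $\langle u_x^2\rangle$, and hence $\kappa$, are constant in time. Since $\langle(\eta_*')^2\rangle=-\langle\eta_*\rangle=\pi^2/48$, the choice (10) gives $\kappa=0$.

Set $\eta(t,x)=u(t,x-\xi(t))$, where $\xi'=2u(t,0)-c_*^2$ and $\xi(0)=0$. Then (11) becomes

$$
\big(\eta_t+(2\eta-c_*^2)\eta_x\big)_x=\eta+\eta_x^2,
$$

which is (1) in conservation form and rescaled time. As $\|\eta_x(t)\|_\infty$ is unbounded, so is the $W^{1,\infty}$ distance from $\eta(t)$ to the set of translates of $\eta_*$.

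**Remark 2 (the truncated operator).** Theorem 2 of [1] states that $A_0=p\partial_x+R$, with domain $\mathcal D$, has the same spectrum as $A$. This also follows from Section 2. Outside the strip, delete $J$ from the argument. Inside the strip, the same factorization shows that $(I+\lambda^{-1}R)e^{\lambda z}$ is an eigenfunction for $\lambda\ne0$, and the constants are eigenfunctions for $\lambda=0$.
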